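\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ws}{\widetilde{\sigma}}

\begin{document}

\begin{frontmatter}

\title{An Elementary Proof of the Classification of Forced Waves for the Fisher-KPP Equation with a Degenerate Shifting Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the forced waves of
$$
u_t=u_{xx}+u\big(a(x-ct)-u\big),\quad t>0,\ x\in\R,
$$
where $c>0$, $0<a\le\alpha=a(-\infty)$, and $a$ eventually decreases to zero. Tang, Wu and Wu determined the existence, multiplicity and exact decay of these waves. We give a short, self-contained proof of their classification under the same hypotheses. All three possible decay rates come from integrating one scalar identity, and the ordering and uniqueness statements come from one monotone quantity. The proof needs no asymptotic theory of differential systems, no generalized principal eigenvalue and no earlier structure theorem for forced waves. It also shows that the integrable non-exponential waves, when they exist, correspond one-to-one to their tail coefficients $K\in(0,+\infty)$.
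\end{abstract}

\end{frontmatter}

\section{Introduction}

A diffusing population whose habitat moves at a prescribed speed $c>0$ can be modelled by
\begin{equation}\label{pde}
u_t=u_{xx}+u\big(a(x-ct)-u\big),\quad t>0,\ x\in\R.
\end{equation}
A forced wave is a positive solution $u=\phi(x-ct)$, and represents a population that keeps pace with the habitat.

Berestycki et al.\ \cite{BDNZ} studied such solutions when the favorable region is bounded. Fang et al.\ \cite{FLW} treated growth rates with $a(-\infty)>0>a(+\infty)$. Berestycki and Fang \cite{BF} described the ordered set of forced waves for general nonlinearities of KPP type at $-\infty$. In the degenerate case $a(+\infty)=0$, they showed that the number of waves depends on how fast $a$ decays.

Tang, Wu and Wu \cite{TWW} settled the degenerate case under the following hypothesis, which we assume throughout.
\begin{enumerate}
\item[$(H_1)$] $a:\R\to(0,\alpha]$ is continuous, $a(-\infty)=\alpha$, $a(+\infty)=0$, and $a$ is $C^1$ with $a'\le0$ near $+\infty$.
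\end{enumerate}
They proved that an exponentially decaying wave exists exactly when $c<2\sqrt\alpha$, and that an integral test decides whether there are other waves. They also found the decay rate of every wave. For later work on the critical speed when $a(+\infty)>0$, see \cite{TWaW}.

The proof in \cite{TWW}, the only one known to us, has two large external inputs. The decay rates rest on asymptotic theorems of Levinson type for systems \cite{Cop,Lev}, together with perturbation arguments and preliminary estimates on the monotonicity and the second derivative of the solution. The ordering and the infinitude of the waves rest on \cite[Theorems 1.1--1.2]{BF}, including a criterion for a minimal wave in terms of a generalized principal eigenvalue. We remove both inputs by means of three observations.
\begin{enumerate}
\item[(1)] Let $\sigma_1(z),\sigma_2(z)$ be the roots of $\sigma^2+c\sigma+a(z)=0$. For a \emph{positive} solution $\phi$ and the right choice of $k$, the logarithmic derivative of $\phi'-\sigma_k\phi$ can be integrated directly. This treats all decay rates at once, with no case distinction on $a$.
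\item[(2)] The ratio of two distinct waves moves monotonically away from $1$. The quantity that shows this gives the ordering and every uniqueness statement.
\item[(3)] A positive solution of the linearized equation yields a sub-solution and a super-solution with the \emph{same} prescribed tail. This produces the infinitely many waves directly, for every $c>0$.
\end{enumerate}
We retain some elementary steps of \cite{TWW}: the integration of $\e^{-I}$ in Theorem \ref{thm:local}, the convexity argument for $c\ge2\sqrt\alpha$, and the forms of the sub-solutions and of the exponential super-solution. These steps are written out in full, as are the classical devices we use.

\section{Formulation of the problem and main results}

Write $Lu=u''+cu'+a(z)u$. We identify a forced wave with its profile, a positive $C^2$ solution of
\begin{equation}\label{ode}
L\phi=\phi^2,\quad z\in\R.
\end{equation}
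The boundary conditions hold automatically.

\begin{lemma}\label{lem:limits}
Every forced wave satisfies $\phi\le\alpha$, $\phi(-\infty)=\alpha$ and $\phi(+\infty)=0$.
\end{lemma}

The proof is in the Appendix. Fix $z_0$ such that $a$ is $C^1$, $a'\le0$ and $a<c^2/4$ on $[z_0,+\infty)$. On this half-line put
$$
\sigma_j(z)=\frac{-c+(-1)^j\sqrt{c^2-4a(z)}}{2},\qquad
\ws_j(z)=\exp\Big(\int_{z_0}^z\sigma_j(s)\dd s\Big),\quad j=1,2.
$$
Then $\sigma_1+\sigma_2=-c$, $\sigma_1\sigma_2=a$, $\sigma_1(+\infty)=-c$ and $\sigma_2(+\infty)=0$. Each $\sigma_j$ is monotone and bounded, so $\sigma_j'$ is integrable. Another choice of $z_0$ only multiplies $\ws_j$ by a constant.

Below, $L^1$ refers to integrability near $+\infty$, and $f\sim g$ means $f/g\to1$ as $z\to+\infty$. A function \emph{decays exponentially} if it is $O(\e^{-\epsilon z})$ at $+\infty$ for some $\epsilon>0$.

\begin{theorem}\label{thm:A}
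Assume $(H_1)$ and let $c>0$.

{\bf (I)} If $c<2\sqrt\alpha$, exactly one forced wave decays exponentially. It satisfies $\phi\sim A_1\ws_1$ for some $A_1>0$, and it lies below every other forced wave.

{\bf (II)} If $c\ge2\sqrt\alpha$, no forced wave decays exponentially.

{\bf (III)} If $\ws_2\notin L^1$, no forced wave decays non-exponentially.
\end{theorem}

\begin{theorem}\label{thm:B}
Assume $(H_1)$, let $c>0$, and suppose that $\ws_2\in L^1$.

{\bf (I)} For every $K>0$ there is exactly one forced wave $\phi_K\sim K\ws_2$. These waves increase strictly with $K$ and decay more slowly than any exponential. They are the only non-exponential forced waves in $L^1$.

{\bf (II)} Exactly one forced wave is not in $L^1$. It is the maximal forced wave $\phi^{\max}$, and
$$
\phi^{\max}(z)\sim\frac{c\,\ws_2(z)}{\int_z^{+\infty}\ws_2(s)\dd s}.
$$
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 2.1 and 2.2]{TWW}. There, infinitely many waves with tails of the form $K\ws_2$ are obtained, but existence and uniqueness for each $K$ are not asserted. Our proof uses $a'\le0$ only through $\sigma_j'\in L^1$, so this hypothesis may be weakened to $a'\in L^1$.
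\end{remark}

Section 3 finds the possible decay rates, and Section 4 determines how many waves have each rate.

\section{Spatial decay of local positive solutions}

We begin with a linear statement. Its coefficient $g$ need not be monotone or integrable, which will allow us to take the solution itself as $g$.

\begin{lemma}\label{lem:key}
Let $y>0$ solve $Ly=gy$ near $+\infty$, where $g$ is continuous and $g(+\infty)=0$. Then $y'/y\to\sigma_j(+\infty)$ for some $j\in\{1,2\}$, and
\begin{equation}\label{key}
y(z)\sim C\,\ws_j(z)\exp\Big(\int_{z_1}^z\frac{g(s)}{\kappa(s)}\dd s\Big)
\end{equation}
for some $C>0$, some $z_1\ge z_0$ and a continuous nonvanishing function $\kappa$ on $[z_1,+\infty)$ with $\kappa(+\infty)=(-1)^jc$.
\end{lemma}

\begin{proof}
The function $\theta=y'/y$ satisfies
$$
\theta'=-\theta(\theta+c)+g-a,\qquad g-a\to0.
$$
Fix $\lambda\notin\{-c,0\}$. For large $z$, the derivative $\theta'$ has the same strict sign at all points where $\theta=\lambda$, so $\theta$ eventually stays on one side of $\lambda$. Hence $\theta$ has a limit $\ell\in[-\infty,+\infty]$. Then $(\arctan\theta)'$ tends to $-\ell(\ell+c)/(1+\ell^2)$, read as $-1$ if $\ell$ is infinite. This limit must vanish because $\arctan\theta$ is bounded. Thus $\ell=\sigma_j(+\infty)$ for $j=1$ or $j=2$.

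Let $k$ be the other index and put $\kappa=\theta-\sigma_k$. Then $\kappa\to(-1)^jc$, so $\kappa$ is bounded away from zero on some $[z_1,+\infty)$. The equation reads $y''=(\sigma_1+\sigma_2)y'-\sigma_1\sigma_2y+gy$, and therefore
$$
(y'-\sigma_ky)'=\sigma_j(y'-\sigma_ky)+(g-\sigma_k')y.
$$
Dividing by $y'-\sigma_ky=\kappa y$ gives
\begin{equation}\label{identity}
\big(\ln|\kappa y|\big)'=\sigma_j+\frac{g}{\kappa}-\frac{\sigma_k'}{\kappa}.
\end{equation}
The last term is integrable and $|\kappa|\to c$, so integration yields \eqref{key}.
\end{proof}

\begin{remark}
The convergence of $y'/y$ is a case of the Poincar\'e--Perron theorem \cite{Per}, and the Riccati equation is used for the same purpose in \cite[Proposition 3.1]{TWW}. The expression $y'-\sigma_ky$ is, up to a factor, one coordinate in the usual diagonalization of the first order system. Since here it is comparable to $y$, the other coordinate is never needed.
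\end{remark}

\begin{theorem}\label{thm:local}
Let $\psi>0$ solve $L\psi=\psi^2$ near $+\infty$, with $\psi(+\infty)=0$. Then exactly one of the following holds:
\begin{enumerate}
\item[{\rm(i)}] $\psi\sim A\ws_1$ for some $A>0$;
\item[{\rm(ii)}] $\ws_2\in L^1$, and $\psi\sim K\ws_2$ for some $K>0$;
\item[{\rm(iii)}] $\ws_2\in L^1$, $\psi\notin L^1$, and $\psi(z)\sim c\,\ws_2(z)\big/\int_z^{+\infty}\ws_2(s)\dd s$.
\end{enumerate}
In case {\rm(i)}, $\psi'/\psi\to-c$, so $\psi=o(\e^{-cz/2})$. In cases {\rm(ii)} and {\rm(iii)}, $\psi'/\psi\to0$, so $\psi$ decays more slowly than any exponential.
\end{theorem}

\begin{proof}
Lemma \ref{lem:key} with $y=g=\psi$ gives
\begin{equation}\label{psiI}
\psi\sim C\,\ws_j\,\e^{I},\qquad I(z)=\int_{z_1}^z\frac{\psi(s)}{\kappa(s)}\dd s.
\end{equation}
If $j=1$, then $\psi$ decays exponentially, so $I$ has a finite limit and (i) holds.

If $j=2$, then $\kappa>0$, and \eqref{psiI} becomes
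\begin{equation}\label{bernoulli}
-\big(\e^{-I}\big)'=\frac{\psi}{\kappa}\,\e^{-I}\sim\frac Cc\,\ws_2.
\end{equation}
The left side is positive and has integral at most $1$, so $\ws_2\in L^1$. If $\psi\in L^1$, then $I$ has a finite limit and (ii) holds. Otherwise $\e^{-I}\to0$, and integrating \eqref{bernoulli} over $[z,+\infty)$ gives $\e^{-I(z)}\sim\frac Cc\int_z^{+\infty}\ws_2(s)\dd s$. Inserting this in \eqref{psiI} gives (iii).
\end{proof}

\section{Existence, uniqueness and multiplicity of forced waves}

By Lemma \ref{lem:limits}, every forced wave is of type (i), (ii) or (iii) in Theorem \ref{thm:local}. We compare two waves through their Wronskian, which is used in \cite{TWW} for exponentially decaying waves already known to be ordered.

\begin{lemma}\label{lem:order}
Let $\phi$ and $\psi$ be distinct forced waves. Then they are strictly ordered on $\R$, $\psi\not\sim\phi$, and at most one of them decays exponentially.
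\end{lemma}

\begin{proof}
Put $v=\psi/\phi-1$ and $P=\e^{cz}\phi^2$. Then $v(-\infty)=0$, and
$$
(Pv')'=\big(\e^{cz}(\psi'\phi-\psi\phi')\big)'=\e^{cz}\phi\psi(\psi-\phi)=P\psi v.
$$
Since $v$ is a nontrivial solution of this linear equation, $v$ and $v'$ have no common zero. Hence
$$
F:=Pvv'\quad\text{satisfies}\quad F'=P\big((v')^2+\psi v^2\big)>0.
$$
If $F(\xi)\le0$ for some $\xi$, then $v^2$ is strictly decreasing on $(-\infty,\xi)$, which contradicts $v(-\infty)=0$. So $F>0$, and $v^2$ is strictly increasing on $\R$. Thus $v$ has no zero and does not tend to $0$ at $+\infty$, which proves the first two claims.

If both waves decayed exponentially, Theorem \ref{thm:local} would give
$$
F=\e^{cz}\psi(\psi-\phi)\Big(\frac{\psi'}{\psi}-\frac{\phi'}{\phi}\Big)\to0\quad\text{as }z\to+\infty.
$$
This is impossible, since $F$ is positive and increasing.
\end{proof}

For existence we use the standard monotone iteration \cite{Sat}. A \emph{sub-solution} is a continuous function $u:\R\to[0,\alpha]$ with $Lu\ge u^2$ in the sense of distributions, and a \emph{super-solution} is one with $Lu\le u^2$. As usual, the derivative of a sub-solution may jump upwards, and a function that is locally the minimum of two classical super-solutions is a super-solution. The constant $\alpha$ is a super-solution.

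\begin{lemma}\label{lem:iter}
For every super-solution $\overline u$ there is a solution $0\le\phi\le\overline u$ of \eqref{ode} that lies above every sub-solution $\underline u\le\overline u$. If $\phi\not\equiv0$, it is a forced wave.
\end{lemma}

\begin{proof}
On bounded functions, the inverse of $-\partial_z^2-c\partial_z+2\alpha$ is convolution with a positive, exponentially decaying kernel $G$. The map $Tu=G*\big(u(2\alpha+a-u)\big)$ preserves order among functions with values in $[0,\alpha]$, and $T0=0$. Convolving the differential inequalities with $G$ gives $T\overline u\le\overline u$ and $T\underline u\ge\underline u$. So $T^n\overline u$ decreases to a limit $\phi\ge\underline u$. By dominated convergence $T\phi=\phi$, so $\phi$ is a $C^2$ solution of \eqref{ode}. A zero of $\phi$ is also a zero of $\phi'$, and forces $\phi\equiv0$.
\end{proof}

We shall also use the identity
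\begin{equation}\label{gauge}
L\big(\e^{-cz/2}W\big)=\e^{-cz/2}\big(W''+(a-c^2/4)W\big).
\end{equation}
In particular, $E(z):=2\alpha\,\e^{-c(z-z_0)/2}$ satisfies $LE<0$ on $[z_0,+\infty)$.

\begin{proof}[\bf Proof of Theorem \ref{thm:A}]
(I) The function $\overline u=\min\{\alpha,E\}$ is a super-solution, equal to $\alpha$ on $(-\infty,z_0]$. Since $a(-\infty)>c^2/4$, there are $\omega>0$ and an interval $J=[l,l+\pi/\omega]\subset(-\infty,z_0]$ on which $a\ge c^2/4+2\omega^2$. Put
$$
\underline u(z)=\delta\,\e^{-cz/2}\sin\big(\omega(z-l)\big)\ \text{ on }J,\qquad \underline u=0\ \text{ elsewhere},
$$
with $\delta>0$ so small that $\underline u\le\omega^2$. By \eqref{gauge},
$$
L\underline u=(a-c^2/4-\omega^2)\underline u\ge\omega^2\underline u\ge\underline u^2\quad\text{inside }J.
$$
So $\underline u$ is a sub-solution, and $\underline u\le\overline u$ because $\omega^2<\alpha$. Lemma \ref{lem:iter} gives a forced wave $\phi\le E$, and Theorem \ref{thm:local} gives $\phi\sim A_1\ws_1$. By Lemma \ref{lem:order}, no other wave decays exponentially. Any other wave is therefore of type (ii) or (iii), so it exceeds $\phi$ near $+\infty$, and hence everywhere.

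(II) If a forced wave $\phi$ decays exponentially, then $W=\e^{cz/2}\phi$ is positive and tends to $0$ at $\pm\infty$, by Lemma \ref{lem:limits} and Theorem \ref{thm:local}. For $c\ge2\sqrt\alpha$, \eqref{gauge} gives $W''=(c^2/4-a+\phi)W>0$, which is impossible at a maximum of $W$.

(III) If $\ws_2\notin L^1$, only case (i) of Theorem \ref{thm:local} can occur.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:B}]
(I) Let $W$ solve $W''=(c^2/4-a)W$ on $[z_0,+\infty)$ with $W(z_0)=1$ and $W'(z_0)=0$. It is convex as long as it is positive, so $W\ge1$. By \eqref{gauge}, $h=\e^{-cz/2}W$ solves $Lh=0$. Apply Lemma \ref{lem:key} to $h$ with $g=0$. The bound $h\ge\e^{-cz/2}$ excludes $j=1$, so after multiplying $h$ by a positive constant we have
$$
Lh=0,\qquad h\sim\ws_2,\qquad h'/h\to0.
$$
Since $\ws_2$ is decreasing and integrable, both $h$ and $H(z):=\int_z^{+\infty}h(s)\dd s$ tend to $0$. Moreover,
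\begin{equation}\label{hH}
L(hH)=hH''+(2h'+ch)H'=-h^2\big(c+3h'/h\big).
\end{equation}

Given $K>0$, choose $z_K\ge z_0$ so large that
$$
Kh\le\alpha\quad\text{and}\quad c+3h'/h\ge c/2\ge KH(z_K)\qquad\text{on }[z_K,+\infty).
$$
Define
$$
\underline u=\begin{cases}0,&z\le z_K,\\ Kh\big(1-H/H(z_K)\big),&z>z_K,\end{cases}
\qquad
\overline u=\begin{cases}\alpha,&z\le z_0,\\ \min\{\alpha,\,Kh+E\},&z>z_0.\end{cases}
$$
Then $0\le\underline u\le\overline u$, and both functions are asymptotic to $K\ws_2$. Since $L(Kh+E)<0$ and $E(z_0)>\alpha$, the function $\overline u$ is a super-solution. By \eqref{hH},
$$
L\underline u=\frac{Kh^2\,(c+3h'/h)}{H(z_K)}\ge K^2h^2\ge\underline u^2\quad\text{for }z>z_K,
$$
so $\underline u$ is a sub-solution. Lemma \ref{lem:iter} gives a forced wave $\phi_K\sim K\ws_2$. By Lemma \ref{lem:order}, it is the only wave with this tail, and $\phi_K<\phi_{K'}$ for $K<K'$. By Theorem \ref{thm:local}, it decays more slowly than any exponential. Every non-exponential wave in $L^1$ is of type (ii), and so equals some $\phi_K$.

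(II) Apply Lemma \ref{lem:iter} with $\overline u\equiv\alpha$. By Lemma \ref{lem:limits}, every forced wave is a sub-solution below $\alpha$. The resulting solution $\phi^{\max}$ therefore lies above all forced waves, and in particular above every $\phi_K$. So it is the maximal forced wave, and $\phi^{\max}/\ws_2\to+\infty$. This excludes types (i) and (ii). Hence $\phi^{\max}$ is of type (iii): it is not in $L^1$ and has the stated decay. Any forced wave outside $L^1$ is also of type (iii), so it is asymptotic to $\phi^{\max}$ and equals $\phi^{\max}$ by Lemma \ref{lem:order}.
\end{proof}

\section*{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{lem:limits}]
For the upper bounds we use a barrier of Keller--Osserman type \cite{Kel,Oss}. Fix $\xi\in\R$ and $R>0$. Put $B=24R^2+4cR^3$ and $U(x)=B(R^2-x^2)^{-2}$ for $|x|<R$. Then
$$
U''+cU'=\frac{B\big(4R^2+20x^2+4cx(R^2-x^2)\big)}{(R^2-x^2)^4}\le U^2.
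$$
The function $\phi(\xi+x)-U(x)$ attains its maximum in $(-R,R)$. At that point $\phi(\phi-a)=\phi''+c\phi'\le U^2$, which forces $\phi-U\le a$. Comparing with $x=0$ gives
$$
\phi(\xi)\le\max_{|z-\xi|\le R}a(z)+\frac{24}{R^2}+\frac{4c}{R}.
$$
Letting $R\to+\infty$ gives $\phi\le\alpha$. Taking $R=\xi/2\to+\infty$ gives $\phi(+\infty)=0$.

Now fix $\beta\in(0,\alpha)$ and choose $Z$ with $a>\beta$ on $(-\infty,Z]$. In the variable $\tau=\e^{-cz}$, equation \eqref{ode} reads $c^2\tau^2\phi_{\tau\tau}=\phi(\phi-a)$. For $\tau\ge\e^{-cZ}$, we thus have $\phi_{\tau\tau}<0$ wherever $\phi\le\beta$. So $\min\{\phi,\beta\}$ is a positive concave function of $\tau$ on this half-line. It is therefore nondecreasing in $\tau$, with a limit $\ell\in(0,\beta]$.

If $\ell<\beta$, then $\phi\to\ell$ and $(\phi'+c\phi)'\to\ell(\ell-\alpha)<0$ as $z\to-\infty$. This gives $\phi'(-\infty)=+\infty$, contradicting $\phi>0$. Hence $\liminf_{z\to-\infty}\phi\ge\beta$ for every $\beta<\alpha$, and so $\phi(-\infty)=\alpha$.
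\end{proof}

\end{document}
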